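\documentclass[a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A short proof of the long time asymptotics in
$nA+nB\rightarrow C$ reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Baalen, Schenkel and Wittwer proved that, for $n\geq4$, the reaction
$nA+nB\rightarrow C$ between separated diffusing species is described by an
expansion on two length scales, with a uniform error of order
$t^{-4/(2n+1)}$. We give a short, self--contained proof of their theorem,
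including the construction of the profiles. The proof also covers step
initial data, a case they left open.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Fix an integer $n\geq4$. The densities $a$ and $b$ of two species that diffuse
on the line and react according to $nA+nB\rightarrow C$ are modelled by
\begin{equation}
a_t=a_{xx}-\tfrac12(4ab)^n~,\qquad b_t=b_{xx}-\tfrac12(4ab)^n~,
\label{system}
\end{equation}
for $x\in\R$ and $t\geq\tau\geq0$. The difference $u=a-b$ obeys the heat
equation. As in \cite{BSW}, we take the solution that starts from
$-\operatorname{sign}x$ at $t=0$,
\[
u(x,t)=-\mu_1(x/\sqrt t)~,\qquad \mu_1(y)=\operatorname{erf}(y/2)~.
\]
What remains is the problem for the sum $v=a+b$,
\begin{equation}
v_t=v_{xx}-(v^2-u^2)^n~,\qquad v(\cdot,\tau)=v_0~.
\label{eqv}
\end{equation}

For $n=1$, the scaling of the reaction front $F=\frac12(v^2-u^2)^n$ was
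predicted in \cite{GR} and established in \cite{SWS}. For reactions of higher
order, Cornell, Koza and Droz \cite{CKD} argued that the front has algebraic
tails which are cut off at the diffusive scale. The rigorous description of
both scales for $n\geq4$ is due to van Baalen, Schenkel and Wittwer
\cite{BSW}. Their theorem is case (a) below. We write
\[
\gamma=\frac1{2n+1}~,\quad \varepsilon=\frac1{n-1}~,\quad
\alpha=\frac12-\gamma~,\qquad
\|w\|_{(t)}=\|w\|_\infty+t^{-1/2}\|w\|_1~.
\]

\begin{theorem}
\label{main}
There are functions $\mu_2$, $\varphi_1$, $\varphi_2$ on $(0,\infty)$ such that
\begin{equation}
v_\infty(x,t)=\mu_1\Big(\frac{|x|}{\sqrt t}\Big)
+t^{-\varepsilon}\mu_2\Big(\frac{|x|}{\sqrt t}\Big)
+t^{-\gamma}\varphi_1\Big(\frac{|x|}{t^\alpha}\Big)
+t^{-3\gamma}\varphi_2\Big(\frac{|x|}{t^\alpha}\Big)
\label{vinfty}
\end{equation}
extends continuously to $x=0$ and has the following property. Suppose that
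either
\begin{itemize}
\item[(a)] $\|v_0-v_\infty(\cdot,\tau)\|_{(\tau)}\leq M\tau^{-4\gamma}$, where
$M>0$ is arbitrary and $\tau\geq1$ is large enough, depending on $M$ and $n$; or
\item[(b)] $v_0-1\in L_1\cap L_\infty$ and $v_0\geq|u(\cdot,\tau)|$, where
$\tau\geq0$ is arbitrary.
\end{itemize}
Then (\ref{eqv}) has a unique solution $v$, defined for all $t\geq\tau$, and
\begin{equation}
\|v(\cdot,t)-v_\infty(\cdot,t)\|_{(t)}\leq\frac{\mathrm{const.}}{t^{4\gamma}}
\qquad\text{for all }t\geq\max\{\tau,1\}~.
\label{bound}
\end{equation}
\end{theorem}

\begin{remark}
Case (a) is Theorem 1 of \cite{BSW} in the precise form given in Section 6 of
that paper. The profiles, the class of initial conditions, the norm and the
rate are the same. In particular, $v_0$ need not be even, and $a$ and $b$ may
change sign. Some finer asymptotics of the profiles are also stated in
\cite{BSW}. They are not part of the theorem, and we neither use nor reprove
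them.
\end{remark}

\begin{remark}
The inequality in (b) says that the initial densities are nonnegative. This
case includes the step data $\tau=0$, $v_0\equiv1$, for which the result was
expected but not proved in \cite[Remark 2]{BSW}.
\end{remark}

We take from \cite{BSW} the ansatz (\ref{vinfty}), the equations for the
profiles, and the idea of comparing $v-v_\infty$ with a solution of the
inhomogeneous heat equation. No result of that paper is assumed. Our other
tools are classical: composite expansions \cite{VD}, sub-- and supersolutions
\cite{Sat}, and the monotonicity of the reaction term, which is used for
instance in \cite{CH} to obtain the leading self--similar behavior. A singular
profile analogous to $\mu_2$, and translates of a singular stationary solution
as in Section \ref{aeta}, occur in \cite{GM} for the equation
$w_t=w_{xx}-w^p$. Explicit Gaussian barriers for related profiles can be found
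in \cite{AJ}.

Section 2 outlines the argument. The profiles are introduced in Section 3, and
the consequences for $F$ are drawn in Section 4. Sections 5 and 6 prove the
theorem, and the Appendix constructs the profiles.

\section{Strategy of the Proof}

We write the equation for $\psi=v-v_\infty$ in the linear form
\begin{equation}
\psi_t=\psi_{xx}-V\psi+I~,
\label{eqpsi}
\end{equation}
where $I$ is the error made by inserting $v_\infty$ into (\ref{eqv}). There are
three simplifications with respect to \cite{BSW}.

First, we do not expand $I$ and estimate it term by term. The profile equations
give the size of $I$ at each fixed point of the reactive scale. Because the
nonlinearity is a polynomial, this estimate can be made uniform without
computing any coefficient.

Second, $V$ is the full difference quotient of the reaction term. It satisfies
$V\geq-1/(20t)$ for even and odd $n$ alike. Thus there is no nonlinear
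remainder, and one application of Duhamel's formula replaces the contraction
argument.

Third, each profile is trapped between two explicit functions, and one maximum
principle gives the asymptotics of all three. This replaces the shooting
arguments of \cite{BSW} and the computer verification in one of them.

By a solution we mean a solution of Duhamel's integral equation that is bounded
on compact time intervals. We use two standard facts.
\begin{itemize}
\item[(H1)] Suppose that the nonlinearity is bounded and Lipschitz in $v$ on
bounded sets of $v$, uniformly in $(x,t)$. Then bounded initial data give a
unique local solution, which continues as long as it stays bounded.
\item[(H2)] For bounded measurable $V$, the fundamental solution of
$\partial_t-\partial_x^2+V$ is nonnegative. If $V\geq0$, it is at most the heat
kernel.
\end{itemize}

\section{Asymptotic Expansion}

Throughout this section $t\geq1$. Since $v_\infty$ is even, we take $x>0$ and set
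\[
s=t^{-\gamma}~,\qquad z=\frac{x}{t^\alpha}~,\qquad y=\frac x{\sqrt t}=sz~,
\qquad \delta=\frac{n+2}{n-1}=1+3\varepsilon~.
\]
The exponents satisfy
\[
t^{-1}=s^{2n+1}~,\quad t^{-\varepsilon}=s^{1+\delta}~,\quad
n(\delta-1)=\delta+2~,\quad n\varepsilon=1+\varepsilon~,
\]
and, because $n\geq4$,
\[
1<\delta\leq2~,\qquad \varepsilon<4\gamma\leq\tfrac49~.
\]
The letter $C$ stands for constants that depend only on $n$. We write
$w=\cO_2(\xi^p)$ if $w^{(j)}(\xi)=\cO(\xi^{p-j})$ for $j=0,1,2$. The three
propositions of this section are proved in the Appendix.

\subsection{The function $\mu_1$}

The function $\tilde\mu(y)=\mu_1(y)/y$ satisfies
\[
0<\tilde\mu\leq\kappa~,\qquad \tilde\mu(y)=\kappa+\kappa_3y^2+\cO(y^4)~,
\]
with $\kappa=1/\sqrt\pi$ and $\kappa_3=-\kappa/12$. We put $D=\delta(\delta+1)$.
Then
\begin{equation}
nD=11+2(n-1)+\frac{18}{n-1}+\frac9{(n-1)^2}>23~,
\label{nD}
\end{equation}
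and we can define $\lambda>0$ and $\lambda_0$ by
\begin{equation}
(2\kappa)^n\lambda^{n-1}=D~,\qquad
\big[(2-\delta)(1-\delta)-nD\big]\lambda_0
=\Big(nD\frac{\kappa_3}\kappa+\frac\delta2-\varepsilon\Big)\lambda~.
\label{lambda}
\end{equation}

\subsection{Equation for $\varphi_1$}

\begin{proposition}
\label{peta}
There is a positive $\eta\in C^2([0,\infty))$ with
\begin{equation}
\eta''=(2\kappa z\eta+\eta^2)^n~,\qquad \eta'(0)=-\kappa~,
\label{eqeta}
\end{equation}
such that $\varphi_1:=\eta-\lambda z^{-\delta}=\cO_2(z^{-\delta-2})$ as
$z\to\infty$.
\end{proposition}

\subsection{Equation for $\mu_2$}

Let $\cL w=w''+\frac12yw'+\varepsilon w$.

\begin{proposition}
\label{pmu}
There is a function $\mu_2\in C^2((0,\infty))$ with
\begin{equation}
\cL\mu_2=(2\mu_1\mu_2)^n~,\qquad
\lambda y^{-\delta}\leq e^{y^2/4}\mu_2\leq\lambda y^{-\delta}+C~,
\label{eqmu}
\end{equation}
such that $r:=\mu_2-\lambda y^{-\delta}-\lambda_0y^{2-\delta}
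=\cO_2(y^{4-\delta})$ as $y\to0$.
\end{proposition}

\subsection{Equation for $\varphi_2$}

Let $T=2\kappa z\eta+\eta^2$ and $\Gamma_kw=k\gamma w+\alpha zw'$.

\begin{proposition}
\label{ph}
There is a function $h\in C^2([0,\infty))$ with
\begin{equation}
h''+\Gamma_1\eta=2nT^{n-1}\big((\kappa z+\eta)h+\kappa_3z^3\eta\big)~,
\qquad h'(0)=0~,
\label{eqh}
\end{equation}
such that $\varphi_2:=h-\lambda_0z^{2-\delta}=\cO_2(z^{-\delta})$ as
$z\to\infty$.
\end{proposition}

\subsection{The function $v_\infty$}
\label{svinfty}

We define $v_\infty$ by (\ref{vinfty}) and put $\phi=v_\infty-|u|$. Since
$t^{-\varepsilon}y^{-\delta}=sz^{-\delta}$, the function $\phi$ has the two forms
\begin{align}
\phi&=s\,\eta(z)+s^3h(z)+t^{-\varepsilon}r(y)~,\label{inner}\\
\phi&=t^{-\varepsilon}\mu_2(y)+s\,\varphi_1(z)+s^3\varphi_2(z)
=sz^{-\delta}(m+\rho)~,\label{outer}
\end{align}
where $m=y^\delta\mu_2(y)$ is bounded and
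$\rho=z^\delta(\varphi_1+s^2\varphi_2)$. By the three propositions,
\begin{align}
\phi/s&=\eta+s^2h+\cO(s^4)&&\text{for $z\leq Z$, with $Z$ fixed but arbitrary,}
\label{near}\\
\rho&=\cO(z^{-2}+s^2)&&\text{for }z\geq1~.\label{far}
\end{align}
In particular $|\phi|\leq Cs(1+z)^{-\delta}$, and so
$\|v_\infty(\cdot,t)-1\|_{(t)}\leq C$.

Since $\delta\leq2$, the form (\ref{inner}) shows that $\partial_tv_\infty$ and
$\partial_x^2v_\infty$ stay bounded as $x\to0$. It also shows that
$\partial_xv_\infty\to t^{-1/2}(\kappa+\eta'(0)+s^2h'(0))=0$. Hence $v_\infty$
is $C^1$ in $x$ across the origin, and its distributional second derivative has
no singular part.

\section{The Reaction Front}

\begin{corollary}
In both cases of Theorem \ref{main} we have, for $z\in\R$ and $y\neq0$,
\[
\lim_{t\to\infty}t^{2n\gamma}F(t^\alpha z,t)=\tfrac12\eta''(|z|)~,\qquad
\lim_{t\to\infty}t^{n\varepsilon}F(\sqrt t\,y,t)=\tfrac12(2\mu_1\mu_2)^n(|y|)~.
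\]
\end{corollary}

\begin{proof}
We have $2F=(2|u|w+w^2)^n$ with $w=v-|u|=\phi+\cO(s^4)$. For fixed $z$,
$|u|/s\to\kappa|z|$, and $w/s\to\eta(|z|)$ by (\ref{near}). For fixed $y\neq0$,
$t^\varepsilon w\to\mu_2(|y|)$ by (\ref{outer}), (\ref{far}) and
$\varepsilon<4\gamma$.
\end{proof}

\section{The Equation for $\psi$}

Let $f(v)=(v^2-u^2)^n$, and let
\[
I=\partial_x^2v_\infty-\partial_tv_\infty-f(v_\infty)
=\phi_{xx}-\phi_t-(2|u|\phi+\phi^2)^n~.
\]
The function $f$ is increasing for $v\geq|u|$. We cut it off slightly below
this range. Put $\sigma=1/20$, so that $\sigma+4\gamma<1/2$. Define
$c_0\in(0,1)$ by $2n(2c_0)^{n-1}=\sigma$, and set, for $t\geq1$,
\[
\ell=|u|-c_0t^{-\varepsilon}~,\qquad \tilde f(v)=f(\max\{v,\ell\})~.
\]
We first study the equation
\begin{equation}
v_t=v_{xx}-\tilde f(v)~,
\label{cut}
\end{equation}
and remove the cutoff in Section 6. Wherever $v_\infty\geq\ell$, equation
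(\ref{cut}) is the same as (\ref{eqpsi}) with
\[
V=\frac{\tilde f(v)-\tilde f(v_\infty)}{v-v_\infty}
\qquad(V=0\text{ where }v=v_\infty)~.
\]

\subsection{The function $V$}

\begin{proposition}
\label{pV}
We have $V\geq-\sigma/t$. Moreover, there is a $t_0\geq1$ such that
$v_\infty\geq|u|-Ct^{-4\gamma}\geq\ell$ for $t\geq t_0$.
\end{proposition}

\begin{proof}
The function $\tilde f$ is constant for $v\leq\ell$ and increasing for
$v\geq|u|$. In between, $|v|\leq1$ and $|v^2-u^2|\leq2c_0t^{-\varepsilon}$, so
that $|f'(v)|\leq2n(2c_0t^{-\varepsilon})^{n-1}=\sigma/t$. This gives the bound
on $V$.

Since $4\gamma>\varepsilon$, it remains to show that $\phi\geq-Cs^4$ for large
$t$. If $y\geq1$, then $z\geq1/s$. As $m>0$, (\ref{outer}) and (\ref{far}) give
$\phi\geq-Cs^{3+\delta}\geq-Cs^4$. If $y\leq1\leq z$, then
$m\geq\lambda e^{-1/4}$ and $\rho=\cO(z^{-2})$, so $\phi>0$ once $z$ exceeds
some constant $Z$. For $z\leq Z$, (\ref{near}) gives $\phi>0$ for large $t$,
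because $\eta>0$.
\end{proof}

\subsection{The function $I$}

\begin{theorem}
\label{tI}
For $t\geq1$ and $x>0$ we have $|I|\leq Cs^{2n+4}(1+z)^{-\delta}$. Consequently,
\begin{equation}
\|I(\cdot,t)\|_1\leq Ct^{-1/2-4\gamma}~.
\label{I1}
\end{equation}
\end{theorem}

\begin{proof}
The bound (\ref{I1}) follows from the pointwise bound, since $\delta>1$ and
$s^{2n+4}t^\alpha=t^{-1/2-4\gamma}$. Put $R=s^{-2n}I$. By the chain rule,
\begin{align*}
(\partial_x^2-\partial_t)\big[s^kw(z)\big]&=s^{2n+k-1}(w''+s^2\Gamma_kw)~,\\
(\partial_x^2-\partial_t)\big[t^{-\varepsilon}w(y)\big]&=s^{2n+2+\delta}\cL w~.
\end{align*}

\emph{Step 1: $R=\cO(s^4)$ for $z\leq Z$, for every fixed $Z$.}
The form (\ref{inner}) gives
\[
R=\eta''+s^2(h''+\Gamma_1\eta)+s^4\Gamma_3h+s^{2+\delta}\cL r
-\big(2z\tilde\mu\,\phi/s+(\phi/s)^2\big)^n~.
\]
Here $s^{2+\delta}\cL r=\cO(s^{2+\delta}y^{2-\delta})=\cO(s^4)$. By (\ref{near})
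and $\tilde\mu=\kappa+\kappa_3s^2z^2+\cO(s^4)$, the $n$th power equals
\[
T^n+2ns^2T^{n-1}\big((\kappa z+\eta)h+\kappa_3z^3\eta\big)+\cO(s^4)~.
\]
The terms of order $1$ and $s^2$ cancel by (\ref{eqeta}) and (\ref{eqh}).

\emph{Step 2: $|R|\leq Cs^4z^{-\delta}$ for $z\geq1$.}
We take $y$ and $z$ as independent variables in the set
$\Omega=\{z\geq1,\ 0<y\leq z\}$, so that $s=y/z$. Let
\[
X=2\tilde\mu m~,\qquad Y=2\tilde\mu(m+\rho)+z^{-1-\delta}(m+\rho)^2~.
\]
Then $(2|u|\phi+\phi^2)^n=s^{2n}z^{-\delta-2}Y^n$, and the equation for $\mu_2$
reads $s^{2+\delta}\cL\mu_2=z^{-\delta-2}X^n$. The form (\ref{outer}) therefore
gives
\begin{equation}
z^{\delta+4}R=\big[z^{\delta+4}\varphi_1''\big]
+y^2\big[z^{\delta+2}(\varphi_2''+\Gamma_1\varphi_1)\big]
+y^4\big[z^\delta\Gamma_3\varphi_2\big]-z^2(Y^n-X^n)~.
\label{R}
\end{equation}
The three square brackets are bounded functions of $z$, by Propositions
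\ref{peta} and \ref{ph}.

Consider functions on $\Omega$ of the form
\begin{equation}
G_0(z)+G_1(z)y^2+\cO(y^4)~,
\label{form}
\end{equation}
with $G_0$, $G_1$ bounded and the remainder uniform on $\Omega$. Sums of such
functions, and their products with $y^2$, are again of this form. The
\emph{bounded} functions of the form (\ref{form}) make up an algebra $\cA$.
Indeed, for $y\leq1$ the expansions can be multiplied, and for $y\geq1$ the
condition follows from boundedness.

The algebra $\cA$ contains the bounded functions of $z$, as well as
$\tilde\mu$, $m=\lambda+\lambda_0y^2+y^\delta r$ and $s^2=y^2z^{-2}$. Hence it
contains $\rho$, $X$ and $Y$. Now
\[
z^2(Y^n-X^n)=\Big(2\tilde\mu\big(z^{\delta+2}\varphi_1+y^2z^\delta\varphi_2\big)
+z^{1-\delta}(m+\rho)^2\Big)\sum_{j=0}^{n-1}X^jY^{n-1-j}
\]
belongs to $\cA+y^2\cA$. By (\ref{R}), the function $z^{\delta+4}R$ is
therefore of the form (\ref{form}).

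Fix $z$ and let $y\to0$. Step 1 says that $R=\cO(y^4)$ for this $z$, which
forces $G_0(z)=G_1(z)=0$. Only the uniform remainder is left, and so
$|R|\leq Cy^4z^{-\delta-4}=Cs^4z^{-\delta}$ on $\Omega$.
\end{proof}

\section{Proof of the main result}

Let $S(t)$ denote the heat semigroup.

\begin{proposition}
\label{pcut}
Let $\tau\geq t_0$ and
$\|v_0-v_\infty(\cdot,\tau)\|_{(\tau)}\leq M\tau^{-4\gamma}$. Then the solution
of (\ref{cut}) with $v(\cdot,\tau)=v_0$ exists for all $t\geq\tau$, and
\[
\|v(\cdot,t)-v_\infty(\cdot,t)\|_{(t)}\leq C(1+M)\,t^{-4\gamma}~.
\]
\end{proposition}

\begin{proof}
On any compact time interval on which $v$ exists, $V$ is bounded and
$\psi=v-v_\infty$ solves (\ref{eqpsi}). The equation for $t^{-\sigma}\psi$ has
the potential $V+\sigma/t\geq0$. By (H2),
\[
|\psi(t)|\leq\Big(\frac t\tau\Big)^\sigma S(t-\tau)|\psi(\tau)|
+\int_\tau^t\Big(\frac t{t'}\Big)^\sigma S(t-t')|I(t')|\,dt'~.
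\]
For $t'<t$ the heat semigroup satisfies
\[
\|S(t-t')w\|_{(t)}\leq\frac{2\|w\|_1}{\sqrt{t-t'}}~,\qquad
\|S(t-t')w\|_{(t)}\leq C\sqrt{t'/t}\;\|w\|_{(t')}~.
\]
The second bound follows from the first if $t\geq2t'$, and otherwise from the
fact that $S$ contracts $L_1$ and $L_\infty$. Using (\ref{I1}) and substituting
$t'=\theta t$, we obtain
\[
\|\psi(t)\|_{(t)}\leq CM\tau^{-4\gamma}\Big(\frac\tau t\Big)^{1/2-\sigma}
+Ct^{-4\gamma}\int_0^1\frac{d\theta}{\theta^{1/2+4\gamma+\sigma}\sqrt{1-\theta}}~.
\]
Since $\sigma+4\gamma<1/2$, this is at most $C(1+M)t^{-4\gamma}$. In particular
$v$ stays bounded, and it is global by (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness follows from (H1).

In case (a), take $\tau\geq t_0$ and let $v$ be the solution of (\ref{cut}).
Propositions \ref{pV} and \ref{pcut} give $v\geq|u|-C(1+M)t^{-4\gamma}$. Since
$4\gamma>\varepsilon$, we have $v\geq\ell$ for all $t\geq\tau$ if $\tau$ is
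large enough. Then $v$ solves (\ref{eqv}), and it satisfies (\ref{bound}).

In case (b), let $v$ be the local solution of (\ref{eqv}). By (\ref{system}),
$a=(v+u)/2$ solves a linear heat equation with the potential $2b(4ab)^{n-1}$.
So $a\geq0$ by (H2), and likewise $b=(v-u)/2\geq0$. Hence $f(v)\geq0$ and
\[
|u|\leq v\leq S(t-\tau)v_0~.
\]
It follows that $v$ is global and that $\|v(\cdot,t)-1\|_{(t)}$ is bounded for
$t\geq\max\{\tau,1\}$. By Section \ref{svinfty}, so is
$\|v(\cdot,t)-v_\infty(\cdot,t)\|_{(t)}$. This proves (\ref{bound}) up to the
time $\tau_1=\max\{\tau,t_0\}$. Since $v\geq\ell$, the function $v$ solves
(\ref{cut}) for $t\geq\tau_1$. Proposition \ref{pcut}, with initial time
$\tau_1$ and a suitable $M$, completes the proof.
\end{proof}

\section{Appendix}

\subsection{Two comparison lemmas}

We use the following observation twice. On a compact interval, bounds on $w$,
$\beta$ and $w''+\beta w'$ imply bounds on $w'$ and $w''$. Indeed, the mean
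value theorem bounds $w'$ at one point, and Gronwall's inequality then bounds
it everywhere.

The first lemma is the classical method of sub-- and supersolutions \cite{Sat}.

\begin{lemma}
\label{exist}
Let $\beta(\xi)$ and $G(\xi,w)$ be $C^1$ for $\xi\geq0$, $w\in\R$. Let
$w_-\leq w_+$ be $C^1$ and piecewise $C^2$ on $(0,\infty)$, with
\[
w_-''+\beta w_-'\geq G(\xi,w_-)~,\qquad w_+''+\beta w_+'\leq G(\xi,w_+)~.
\]
Then $w''+\beta w'=G(\xi,w)$ has a solution on $(0,\infty)$ with
$w_-\leq w\leq w_+$. If $w_\pm$ have the stated regularity on $[0,\infty)$ and
$w_-'(0)=w_+'(0)$, then one can choose $w\in C^2([0,\infty))$ with
$w'(0)=w_\pm'(0)$.
\end{lemma}

\begin{proof}
We work on $[1/k,k]$ with $w=w_-$ at both ends. In the second case we work on
$[0,k]$ with $w'(0)=w_-'(0)$ and $w(k)=w_-(k)$. Choose $L>0$ with
$L\geq\partial_wG$ between $w_-$ and $w_+$. Starting from $w_0=w_-$, solve the
linear problems
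\[
w_{j+1}''+\beta w_{j+1}'-Lw_{j+1}=G(\xi,w_j)-Lw_j
\]
with these boundary conditions. The right side is nonincreasing in $w_j$, so
the maximum principle gives $w_j\leq w_{j+1}\leq w_+$ by induction. By the
observation above and the Arzel\`a--Ascoli theorem, the $w_j$ converge to a
solution on the interval. For the same reason, a subsequence of these solutions
converges locally to a solution as $k\to\infty$.
\end{proof}

\begin{lemma}
\label{decay}
Consider one of the limits $\xi\to0^+$ and $\xi\to\infty$, and let $|p|\leq4$.
Suppose that in this limit $B(\xi)\to0$, $Q(\xi)\to nD$, and that the $C^2$
function $w$ satisfies
\[
Ew:=\xi^2w''+B\,\xi w'-Qw=\cO(\xi^p)~,\qquad w=o(\xi^4+\xi^{-4})~.
\]
Then $w=\cO_2(\xi^p)$.
\end{lemma}

\begin{proof}
For $|k|\leq4$ we have $k(k-1)\leq20$. By (\ref{nD}), there is an interval $J$,
reaching from some $\xi_0$ to the limit point, on which $Q>0$ and
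$E\xi^k\leq-\xi^k$ for all such $k$. Choose $K$ with $|Ew|\leq K\xi^p$ on $J$
and $|w(\xi_0)|\leq K\xi_0^p$. For $\theta>0$, the functions
\[
W=K\xi^p+\theta(\xi^4+\xi^{-4})\pm w
\]
satisfy $EW\leq0$ and are positive near both ends of $J$. At a negative minimum
we would have $EW>0$, so $W\geq0$. Letting $\theta\to0$ gives $|w|\leq K\xi^p$.
The bounds on the derivatives follow from the observation above, applied to
$\zeta\mapsto\xi^{-p}w(\xi\zeta)$ on $[1,2]$.
\end{proof}

\subsection{Proof of Proposition \ref{peta}}
\label{aeta}

\paragraph{Existence.}
The function $\eta_*=\lambda z^{-\delta}$ solves
$\eta_*''=(2\kappa z\eta_*)^n$. Define $z_0$ by $\eta_*'(z_0)=-\kappa$. Let
$w_+$ be equal to $\eta_*$ on $[z_0,\infty)$, and continue it to $[0,z_0]$ by
its tangent at $z_0$. This is a supersolution of (\ref{eqeta}). Let
$w_-(z)=\eta_*(z+z_0)$. Since
$w_-\leq\eta_*(z_0)=\kappa z_0/\delta\leq2\kappa z_0$,
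\[
w_-''=\big(2\kappa(z+z_0)w_-\big)^n\geq(2\kappa zw_-+w_-^2)^n~.
\]
Moreover $w_-\leq w_+$ and $w_\pm'(0)=-\kappa$. Lemma \ref{exist} gives a
positive solution $\eta$ with $\eta/\eta_*\to1$ at infinity.

\paragraph{Asymptotic behavior.}
We have $z^2\eta''=z^2(2\kappa z\eta)^n+\cO(z^{-2\delta-1})$, and
$2\delta+1\geq\delta+2$. Subtracting the equation for $\eta_*$ gives
\[
z^2\varphi_1''-Q\varphi_1=\cO(z^{-\delta-2})~,\qquad
Q=z^2(2\kappa z)^n\sum_{j=0}^{n-1}\eta^j\eta_*^{n-1-j}\to nD~.
\]
Since $\varphi_1=\cO(z^{-\delta})$, Lemma \ref{decay} applies with
$p=-\delta-2$. \qed

\subsection{Proof of Proposition \ref{pmu}}

\paragraph{Existence.}
For $K\geq0$ let $w_K=(\lambda y^{-\delta}+K)e^{-y^2/4}$. Put
$\omega=(\tilde\mu/\kappa)^ne^{-(n-1)y^2/4}$, so that $0<\omega\leq1$ and
$1-\omega\leq Cy^2$. From the identity
\[
e^{y^2/4}\cL(e^{-y^2/4}w)=w''-\tfrac12yw'-(\tfrac12-\varepsilon)w
\]
we find that $e^{y^2/4}\big(\cL w_K-(2\mu_1w_K)^n\big)$ equals
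\[
D\lambda y^{-\delta-2}\Big(1-\omega\,(1+Ky^\delta/\lambda)^n\Big)
+\tfrac52\varepsilon\lambda y^{-\delta}-(\tfrac12-\varepsilon)K~.
\]
This is positive for $K=0$, so $w_0$ is a subsolution. By Bernoulli's
inequality, it is at most
\[
\lambda y^{-\delta}\Big[D\,\frac{1-\omega}{y^2}+\frac52\varepsilon\Big]
-K\Big[\frac{nD\omega}{y^2}+\frac12-\varepsilon\Big]~.
\]
The first bracket is bounded. The second is at least
$c(1+y^{-2})\geq cy^{-\delta}$ for some $c>0$, because $\omega(0)=1$ and
$\varepsilon<1/2$. So $w_K$ is a supersolution for large $K$, and Lemma
\ref{exist} gives (\ref{eqmu}).

\paragraph{Asymptotic behavior.}
Let $\mu_*=\lambda y^{-\delta}+\lambda_0y^{2-\delta}$. As $y\to0$,
\begin{align*}
\cL\mu_*&=D\lambda y^{-\delta-2}
+\big[(2-\delta)(1-\delta)\lambda_0+(\varepsilon-\delta/2)\lambda\big]y^{-\delta}
+\cO(y^{2-\delta})~,\\
(2\mu_1\mu_*)^n&=D\lambda y^{-\delta-2}
+nD\big[\lambda_0+\lambda\kappa_3/\kappa\big]y^{-\delta}+\cO(y^{2-\delta})~.
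\end{align*}
The coefficients of $y^{-\delta}$ agree by (\ref{lambda}). Hence
$r=\mu_2-\mu_*$ satisfies
\[
y^2r''+\tfrac12y^3r'-Qr=\cO(y^{4-\delta})~,\qquad
Q=y^2(2\mu_1)^n\sum_{j=0}^{n-1}\mu_2^j\mu_*^{n-1-j}-\varepsilon y^2\to nD~.
\]
Since $r=\cO(y^{-\delta})$, Lemma \ref{decay} applies with $p=4-\delta$. \qed

\subsection{Proof of Proposition \ref{ph}}

\paragraph{Existence.}
Let $H=\kappa z+\eta$. Equation (\ref{eqh}) reads $h''-qh=g$, with
\[
q=2nT^{n-1}H>0~,\qquad g=2n\kappa_3z^3\eta\,T^{n-1}-\Gamma_1\eta~.
\]
Proposition \ref{peta} gives $2\kappa z^3T^{n-1}=D+\cO(z^{-2})$ at infinity.
Using $\alpha\delta-\gamma=\delta/2-\varepsilon$, we get
\begin{equation}
z^2q=nD+\cO(z^{-2})~,\qquad
z^\delta g=\Big(nD\frac{\kappa_3}\kappa+\frac\delta2-\varepsilon\Big)\lambda
+\cO(z^{-2})~.
\label{qg}
\end{equation}
Since $T=H^2-\kappa^2z^2\leq H^2$, we have $H''=T^n\leq\frac12qH$. Therefore
$qH-H''\geq c/(1+z)$ on $[0,\infty)$ for some $c>0$, whereas $|g|\leq C/(1+z)$.
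Also $H'(0)=0$. Lemma \ref{exist} thus applies with $w_\pm=\pm KH$ for large
$K$. It gives a solution with $h'(0)=0$ and $|h|\leq KH$.

\paragraph{Asymptotic behavior.}
By (\ref{qg}) and (\ref{lambda}), the function
$\varphi_2=h-\lambda_0z^{2-\delta}$ satisfies
$z^2\varphi_2''-z^2q\,\varphi_2=\cO(z^{-\delta})$. Since $\varphi_2=\cO(z)$,
Lemma \ref{decay} applies with $p=-\delta$. \qed

\begin{remark}
Although the proof does not need it, we check that these are the profiles of
\cite{BSW}. There, $\eta>0$, $\mu_2>0$ and $h$ are defined by the same
differential equations and the same values of $\eta'(0)$ and $h'(0)$, with
$y^\delta\mu_2\to\lambda$ at zero, and with $\eta$, $y^{2\varepsilon}\mu_2$ and
$h-\lambda_0z^{2-\delta}$ vanishing at infinity. Our functions satisfy these
conditions, and the conditions determine them.

Indeed, the difference $w$ of two candidates for $\eta$, or for $h$, satisfies
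$ww''\geq0$ and $w'(0)=0$. So $w^2$ is nondecreasing, and $w(\infty)=0$ gives
$w=0$. For two candidates $\mu$, $\nu$ for $\mu_2$, let $k>1$ and
$P=S(1)|x|^{-2\varepsilon}$. Then $\cL P=0$ and $P\geq c(1+y)^{-2\varepsilon}$.
The quotient $(\mu-k\nu)/P$ is negative near zero and vanishes at infinity. At
a positive maximum we would have
$0\geq\cL(\mu-k\nu)=(2\mu_1)^n(\mu^n-k\nu^n)>0$. Hence $\mu\leq k\nu$ for all
$k>1$, and $\mu=\nu$ by symmetry.
\end{remark}

\end{document}
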